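\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Unbounded gaps between zeros of Dedekind zeta-functions\\ of abelian number fields}
\author{Claude}
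\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove unconditionally that there are abelian number fields, of arbitrarily large degree $n$, whose Dedekind zeta-functions have infinitely many gaps between consecutive zeros exceeding $c\log n$ times the average spacing. For almost all abelian fields, chosen by first choosing the Galois group, zero-free intervals of any given length are at least as frequent as the conjectured Poisson law predicts, and the spacing distribution is asymptotically a mixture of exponential laws. The pair correlation conjecture then implies that it is the exponential law.
\end{abstract}

\section{Introduction}

Let $K$ be a number field of degree $n_K$, with Dedekind zeta-function $\zeta_K(s)$. When $K$ is an abelian extension of a number field $F$, we have
\begin{equation}\label{eq:factor}
\zeta_K(s)=\prod_{x\in X}L(s,x),
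\end{equation}
where $X$ is the character group of $\Gal(K/F)$ and the factors are Hecke $L$-functions of $F$.

List the positive ordinates of the nontrivial zeros of $\zeta_K(s)$, with multiplicity, as $\gamma_1\le\gamma_2\le\cdots$. Asymptotically $(n_K/2\pi)T\log T$ of them lie below $T$, so the extreme gaps are measured by
\[
\lambda_K:=\limsup_{k\to\infty}\frac{\gamma_{k+1}-\gamma_k}{2\pi/(n_K\log\gamma_k)}
\qquad\text{and}\qquad
\mu_K:=\liminf_{k\to\infty}\frac{\gamma_{k+1}-\gamma_k}{2\pi/(n_K\log\gamma_k)}.
\]
Keeping only the zeros on the critical line in the definition of $\lambda_K$ gives a quantity $\Lambda_K\ge\lambda_K$. One expects that $\lambda_K=\infty$ and $\mu_K=0$. For quadratic fields, Bui, Heap and Turnage-Butterbaugh \cite{BHT} proved that $\Lambda_K>2.866$, which gives the same bound for $\lambda_K$ under the Generalized Riemann Hypothesis (GRH). We show, with no hypothesis, that almost all abelian fields have $\lambda_K$ larger than any given constant.

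The meaning of ``almost all'' is as follows. Let $E/F$ be a finite abelian extension. A \emph{random intermediate field} $K$ is obtained by choosing the isomorphism class of $\Gal(K/F)$ uniformly among those which occur, and then choosing $K$ uniformly among the intermediate fields with that group. Let $R=R(E/F)$ be the largest integer such that $(\bZ/6\bZ)^R$ is a direct factor of $\Gal(E/F)$. The main example is $F=\bQ$, $E=\bQ(e^{2\pi i/q})$. Here $R$ is at least the number of primes $p\equiv 7\pmod{36}$ dividing $q$. Thus $R\to\infty$ along a set of $q$ of density one, and also along the sequence $q=m!$, which exhausts the abelian number fields.

\begin{thm}\label{thm:main}
For every $\ve>0$ there are $c>0$ and $R_0$, depending only on $\ve$, with the following property. If $R=R(E/F)\ge R_0$, then with probability at least $1-\ve$ a random intermediate field $K$ satisfies
\[
\lambda_K\ge cR\qquad\text{and}\qquad\mu_K\le\ve.
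\]
In particular, for an absolute constant $c_0>0$, every quadratic field is contained in abelian number fields $K$ of arbitrarily large degree with
\[
\Lambda_K\ge\lambda_K\ge c_0\log n_K.
\]
\end{thm}

\begin{rem}
We do not prove that $\lambda_K=\infty$ for any single field. If $K/\bQ$ is abelian then $\lambda_K\le n_K\lambda_\bQ$ by \eqref{eq:factor}, so unbounded gaps in bounded degree would already give $\lambda_\bQ=\infty$. For nonabelian Galois fields, repeated Artin factors force multiple zeros (see \cite{HKMS}), and these enlarge the normalized gaps for a trivial reason. For abelian fields the zeros are all expected to be simple.
\end{rem}

Theorem \ref{thm:main} comes from a result on the distribution of the gaps. Let $M_K(t,\lambda)$ be the number of ordinates in the interval $\big(t,\,t+2\pi\lambda/(n_K\log T)\big]$, and put
\[
V_K(\lambda,T):=\frac1T\operatorname{meas}\{t\in[T,2T]:M_K(t,\lambda)=0\}.
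\]
Among the $k$ with $T<\gamma_k\le2T$, let $\cP_K(\lambda,T)$ be the proportion for which $\gamma_{k+1}-\gamma_k>2\pi\lambda/(n_K\log T)$. Splitting $[T,2T]$ at the ordinates, we find that, uniformly for $\lambda\ge0$,
\begin{equation}\label{eq:VP}
V_K(\lambda,T)=\int_\lambda^\infty\cP_K(y,T)\,dy+o(1)\qquad(T\to\infty).
\end{equation}
The zeros of distinct Dirichlet $L$-functions are believed to be statistically independent. For abelian fields of large degree they should therefore combine into a Poisson process, and both $V_K$ and $\cP_K$ should be close to $e^{-\lambda}$.

\begin{thm}\label{thm:void}
For every $\ve\in(0,1)$ there are $c>0$ and $R_0$, depending only on $\ve$, such that the following hold for a random intermediate field $K$ whenever $R=R(E/F)\ge R_0$ and $T$ is sufficiently large in terms of $E$ and $\ve$.
\begin{enumerate}
\item[\rm(i)] For each $0<\lambda\le cR$, with probability at least $1-\ve$,
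\[
V_K(\lambda,T)\ge(1-\ve)e^{-(1+\ve)\lambda}.
\]
\item[\rm(ii)] With probability at least $1-\ve$, there is a probability measure $\nu$ on $[0,\infty)$, of mean at most $1$, such that
\[
\Big|V_K(\lambda,T)-\int e^{-\lambda y}\,d\nu(y)\Big|\le\ve\qquad\text{for all }0\le\lambda\le1/\ve.
\]
For these fields $V_K(\lambda,T)\ge e^{-\lambda}-\ve$ for all $\lambda\ge0$.
\end{enumerate}
\end{thm}

The exceptional fields and the measure $\nu$ may depend on $T$. To reach the conjectured law it remains to show that $\nu$ is concentrated near $1$, and a second moment suffices for this. For abelian fields, the pair correlation conjecture of Montgomery \cite{Mont}, in the form given by Murty and Perelli \cite{MP} for pairs of $L$-functions, predicts that
\begin{equation}\label{eq:PC}
\limsup_{T\to\infty}\frac1T\int_T^{2T}M_K(t,\lambda)\big(M_K(t,\lambda)-1\big)\,dt\le\lambda^2\qquad(\lambda>0).
\end{equation}

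\begin{thm}\label{thm:PC}
Let $\ve>0$, and suppose that \eqref{eq:PC} holds for the intermediate fields of $E/F$. If $R(E/F)$ is sufficiently large in terms of $\ve$, and $T$ is sufficiently large in terms of $E$ and $\ve$, then with probability at least $1-\ve$ a random intermediate field satisfies
\[
|\cP_K(\lambda,T)-e^{-\lambda}|\le\ve\qquad\text{for all }\lambda\ge0.
\]
\end{thm}

Earlier work on gaps rests on mean values of Dirichlet polynomials, and the restriction on their length leads to bounded constants. For $\zeta(s)$, the inequalities $\mu_\bQ<1<\lambda_\bQ$ go back to Selberg and Fujii (see the notes to \cite[Chapter IX]{Tit}). Building on the method of Hall \cite{Hall}, Bui and Milinovich \cite{BM} obtained $\Lambda_\bQ>3.18$. Under the Riemann Hypothesis, Durkan and Pearce-Crump \cite{DP} recently proved that $\lambda_\bQ>3.638$. The bound $\mu_\bQ\le1/2$ is due to them and, independently, to Bondarenko and Heap \cite{BH}. For quadratic fields, \cite{BHT} improved on the bound $\Lambda_K\ge\sqrt6$ of Turnage-Butterbaugh \cite{CTB}. Such arguments weaken as the degree grows. For example, for the twists of an $L$-function of degree $d$, Conrey, Iwaniec and Soundararajan \cite{CIS} obtain under GRH the constants $1\pm2/d+O(d^{-2})$. The pair correlation of the zeros of $\zeta_K(s)$, for abelian $K$, was studied under GRH by de Laat, Rolen, Tripp and Wagner \cite{LRTW}.

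Our argument uses the group structure in \eqref{eq:factor}, and its only analytic input is the zero-counting formula. The main step shows that, for a random field, the characters responsible for neighbouring zeros are usually multiplicatively independent. Passing to a random subfield then deletes these characters independently of one another. That independent thinning leads to mixed Poisson processes is a classical principle, going back to R\'enyi (see Kallenberg \cite{Kal1}). To prove the independence we apply the Balog--Szemer\'edi--Gowers theorem in a group of exponent $6$, where a set with many additive relations must have a long ``row'' or a long ``column''. The separation of long rows and columns from the remaining points was suggested by Kallenberg's description of exchangeable random measures in the plane \cite{Kal2}.

\section{A lower bound on $\lambda_K$ and the distribution of gaps}

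We begin by reducing Theorem \ref{thm:void} to extensions of exponent $6$. Let $\cX$ be the character group of $\Gal(E/F)$, written additively, and let $\cX[m]$ be its $m$-torsion. A uniformly chosen intermediate field with group $G$ corresponds to the image of a uniformly chosen embedding $G\to\cX$. Write
\[
G=G'\oplus(\bZ/2\bZ)^{e_2}\oplus(\bZ/3\bZ)^{e_3},
\]
where $G'$ has no direct summand of order $2$ or $3$. An embedding of $G$ consists of an embedding of $G'$, with image $X'$ say, together with $e_p$ elements of $\cX[p]$ which are linearly independent modulo $X'[p]$, for $p=2,3$. The numbers $R_p=\dim\cX[p]/X'[p]$ depend on $G'$ but not on its embedding. Also $X'[p]\subset p\cX$, which gives $R_p\ge R$.

Conditionally on $X'$, the pair $(e_2,e_3)$ is therefore uniform subject to $0\le e_p\le R_p$, and the image of $G$ modulo $X'$ is a uniform subgroup of that type in $(X'+\cX[6])/X'$. We replace $F$ and $E$ by the fields belonging to $X'$ and $X'+\cX[6]$. Thus we may assume that the character group of $\Gal(E/F)$ is
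\[
\Gamma=\bF_2^{R_2}\oplus\bF_3^{R_3},\qquad R_2,R_3\ge R.
\]
We write its elements as $x=(u,v)$, so that $-x=(u,-v)$. A set $S\subset\Gamma$ is \emph{symmetric} if $S=-S$, and it is then a union of \emph{pairs} $\{x,-x\}$. (We allow $x=-x$.)

From now on $t$ and $t'$ are independent and uniform in $[T,2T]$. A subscript on $\bE$ or $\bP$ indicates the variables being averaged, and no subscript means all of them. The notation $o(1)$ refers to $T\to\infty$ with the fields and all other parameters fixed. Implied constants are absolute unless otherwise indicated.

Let $Z(t,h)$ be the symmetric set of those $x\in\Gamma$ for which $L(s,x)L(s,-x)$ has a nontrivial zero with ordinate in $\big(t,\,t+2\pi h/(n_F\log T)\big]$. For a subgroup $Y$, let $z_Y(t,h)$ be the number of pairs in $Y\cap Z(t,h)$. If $K$ has character group $X\subset\Gamma$, then \eqref{eq:factor} gives
\begin{equation}\label{eq:VZ}
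V_K(\lambda,T)=\bP_t\big(X\cap Z(t,\lambda/|X|)=\emptyset\big).
\end{equation}
The function $L(s,x)L(s,-x)$ has asymptotically $(n_F/\pi)T\log T$ nontrivial zeros with ordinate in $(0,T]$, by \cite[Theorem 5.8]{IK}. A given ordinate lies in $(t,t+y]$ for a set of $t$ of measure $y$. Hence, uniformly for bounded $h>0$,
\begin{equation}\label{eq:count}
\bP_t\big(x\in Z(t,h)\big)\le(2+o(1))h,\qquad \bE_t\,z_Y(t,h)\le(1+o(1))|Y|h.
\end{equation}

We construct the random subgroup in two stages. Choose integers $0\le a\le R_2$ and $0\le b\le R_3$ uniformly and independently, and put
\[
P=2^a,\qquad Q=3^b,\qquad n=\frac{|\Gamma|}{PQ}.
\]
Fix an integer $\ell\ge1$, and put $\tau=2^{-\ell}$. Choose homomorphisms $\phi:\Gamma\to\bF_2^a\oplus\bF_3^b$ and $\psi:\Gamma\to\bF_2^\ell$ uniformly and independently, and set
\[
Y=\ker\phi,\qquad X=Y\cap\ker\psi.
\]
Let $\cO$ be the event that $(\phi,\psi)$ is surjective. On this event $|Y|=n$ and $|X|=\tau n$. A random linear map $\bF_p^N\to\bF_p^m$ fails to be surjective with probability at most $p^{m-N}$, so
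\begin{equation}\label{eq:onto}
\bP(\cO)=1-O(\ell/R).
\end{equation}
Given $a$, $b$ and $\cO$, the group $X$ is uniform among the subgroups of index $2^{a+\ell}3^b$. Consequently, \emph{the probability that a random intermediate field has a given property is at least the probability that $\cO$ holds and the field belonging to $X$ has that property.}

\subsection{Mean-value estimates}

Let $S$ be a symmetric set whose pairs are represented by $(u_1,v_1),\dots,(u_k,v_k)$. We call $S$ \emph{independent} if $u_1,\dots,u_k$ are linearly independent over $\bF_2$ and $v_1,\dots,v_k$ are linearly independent over $\bF_3$.

Let $\delta>0$. Define $H=H(a,b)$ to be the integral power of $2$ satisfying
\begin{equation}\label{eq:H}
\delta^3R/n\le H<2\delta^3R/n,
\end{equation}
and put $S(t)=Y\cap Z(t,H)$. When $S(t)$ is independent, let $\Delta(t,t')$ be the least number of pairs which must be deleted from $S(t')$ in order that what remains is disjoint from $S(t)$ and has independent union with $S(t)$. The next proposition is proved in Section \ref{sec:proof}.

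\begin{prop}\label{prop:key}
Suppose that $\delta$ is smaller than a suitable absolute constant, that $R$ is sufficiently large in terms of $\delta$, and that $T$ is sufficiently large. There is an event $\cG(t)$, determined by $a,b,\phi,t$, on which $S(t)$ is independent, such that
\begin{equation}\label{eq:key1}
\bP\big(\cG(t)\big)=1-O(\delta)
\end{equation}
and
\begin{equation}\label{eq:key2}
\bE\Big[\one_{\cG(t)}\one_{\cG(t')}\big(2^{\Delta(t,t')}-1\big)\Big]\ll\delta^{1/2}.
\end{equation}
\end{prop}

For $0<\lambda\le\tau\delta^3R$ put $h=\lambda/(\tau n)$, so that $h\le H$, and define
\[
z(t)=z_Y(t,h),\qquad I(t)=\one_{X\cap Z(t,h)=\emptyset},\qquad W(t)=(1-\tau)^{-z(t)}I(t).
\]
By \eqref{eq:VZ}, on the event $\cO$ we have $V_K(\lambda,T)=\bE_tI(t)$, where $K$ is the field belonging to $X$.

\begin{prop}\label{prop:var}
Under the hypotheses of Proposition \ref{prop:key}, let $f(t)$ be any function of $a,b,\phi,t$ with $0\le f(t)\le\one_{\cG(t)}$. Then
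\[
\bE\,\big|\bE_t[f(t)W(t)]-\bE_tf(t)\big|^2\ll\delta^{1/2}.
\]
\end{prop}

\begin{proof}
We have $I(t)=1$ exactly when $\psi$ vanishes nowhere on $Y\cap Z(t,h)$, which is a subset of $S(t)$. The values of $\psi$ on the pairs of an independent set are independent and uniform in $\bF_2^\ell$. Hence $\bE_\psi W(t)=1$ on $\cG(t)$.

On $\cG(t)\cap\cG(t')$, the set $Y\cap(Z(t,h)\cup Z(t',h))$ contains an independent set of at least $z(t)+z(t')-\Delta(t,t')$ pairs. Therefore
\[
\bE_\psi[W(t)W(t')]\le(1-\tau)^{-\Delta(t,t')}\le2^{\Delta(t,t')}.
\]
The mean square in the proposition equals $\bE\big[f(t)f(t')\big(\bE_\psi[W(t)W(t')]-1\big)\big]$, and so the result follows from \eqref{eq:key2}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:void}}

\emph{Part} (i). Let $\eta>0$ be small in terms of $\ve$, and fix $\ell$ with $\tau\le\eta$. Put $\sigma(t)=-z(t)\log(1-\tau)$, so that $I=We^{-\sigma}$. On $\cO$, \eqref{eq:count} gives $\bE_t\sigma\le(1+2\eta)\lambda$ for large $T$. Let
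\[
f_0(t)=\one_{\cG(t)}\one_{\sigma(t)\le\lambda/\eta},\qquad f_1(t)=f_0(t)\,\eta\sigma(t)/\lambda.
\]
Both are admissible in Proposition \ref{prop:var}. Take $\delta$ small in terms of $\eta$ and $\ve$, and then $R$ large. By \eqref{eq:onto}, \eqref{eq:key1}, Proposition \ref{prop:var} and Markov's inequality, with probability at least $1-\ve$ the event $\cO$ holds and
\[
\bP_t(\cG(t))\ge1-\eta,\qquad |\bE_t[f_jW]-\bE_tf_j|\le\eta^2\quad(j=0,1).
\]
In that case $\bP_t(\sigma>\lambda/\eta)\le\eta(1+2\eta)$, and hence
\[
m_0:=\bE_t[f_0W]\ge1-4\eta,\qquad m_1:=\bE_t[f_0W\sigma]\le(1+3\eta)\lambda.
\]
Jensen's inequality, with the weight $f_0W/m_0$, now gives
\[
V_K(\lambda,T)\ge\bE_t[f_0We^{-\sigma}]\ge m_0e^{-m_1/m_0}\ge(1-4\eta)\exp\Big(-\frac{1+3\eta}{1-4\eta}\lambda\Big).
\]
This proves (i), with $c=\tau\delta^3$.

\medskip
\noindent\emph{Part} (ii). For $w>0$ put
\[
\varrho(t,w)=\frac{z_Y(t,w/|Y|)}{w},\qquad\Phi(\lambda,w)=\bE_t\,e^{-\lambda\varrho(t,w)}.
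\]
These do not involve $\ell$ or $\psi$, and $\bE_t\varrho(t,w)\le1+o(1)$ by \eqref{eq:count}. Apply Proposition \ref{prop:var} with $f=\one_{\cG}(1-\tau)^z$, for which $fW=\one_\cG I$. Using \eqref{eq:key1} and the uniform estimate $(1-\tau)^z=e^{-\tau z}+O(\tau)$, we obtain
\begin{equation}\label{eq:VPhi}
\bE\Big[\one_\cO\,\big|V_K(\lambda,T)-\Phi(\lambda,2^\ell\lambda)\big|\Big]\ll\delta^{1/4}+2^{-\ell}\qquad(0<2^\ell\lambda\le\delta^3R).
\end{equation}
We shall choose $\ell$ so that the second argument of $\Phi$ can be replaced by a number independent of $\lambda$.

Let $k\ge3/\ve$ be a power of $2$, and let $\lambda$ belong to $\mathcal D=\{j/k:1\le j\le k^2\}$. Let $g(y)$ be either $\lambda y$ or $e^{-\lambda y}+\lambda y$, and put $\Psi(w)=\bE_t\,g(\varrho(t,w))$. Then $0\le\Psi(w)\le1+2k$ for large $T$. The count $z_Y$ is subadditive when an interval is cut in two, and $g$ is increasing and convex on $[0,\infty)$. Also $z_Y\le|\Gamma|$, so translating $t$ by a bounded amount changes our averages by $o(1)$. It follows that
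\[
(w_1+w_2)\Psi(w_1+w_2)\le w_1\Psi(w_1)+w_2\Psi(w_2)+o(1).
\]
For integers $1\le j\le k^2$, repeated use of this inequality gives
\[
\Psi(jw)\le\Psi(w)+o(1),\qquad k^2\Psi(k^2w)\le j\Psi(jw)+(k^2-j)\Psi(w)+o(1).
\]
Taking $w=2^\ell/k$ and $j=k\lambda$, we deduce that
\[
|\Psi(2^\ell/k)-\Psi(2^\ell\lambda)|\le k^2\big(\Psi(2^\ell/k)-\Psi(2^\ell k)\big)+o(1).
\]
For any fixed integer $J\ge1$, the sum of the right-hand side over $J<\ell\le2J$ telescopes, and is $O_k(1)$ for large $T$. Now $\Phi(\lambda,w)$ is the difference of the two functions $\Psi(w)$. Hence there is an $\ell\in(J,2J]$ for which
\begin{equation}\label{eq:stable}
\sum_{\lambda\in\mathcal D}\bE\,\big|\Phi(\lambda,2^\ell\lambda)-\Phi(\lambda,2^\ell/k)\big|\ll_k1/J.
\end{equation}

Take $J$ large and $\delta$ small in terms of $k$, and then $R$ large in terms of all of these, so that in particular $2^{2J}k\le\delta^3R$. Use the value of $\ell$ in \eqref{eq:stable}. By \eqref{eq:onto}, \eqref{eq:VPhi} and \eqref{eq:stable}, with probability at least $1-\ve$ the event $\cO$ holds and
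\[
|V_K(\lambda,T)-\Phi(\lambda,2^\ell/k)|\le1/k\qquad\text{for all }\lambda\in\mathcal D.
\]
Let $\nu$ be the distribution of $\varrho(t,2^\ell/k)/(1+1/k)$ as $t$ varies. Its mean is at most $1$ for large $T$. Its Laplace transform $\widehat\nu(\lambda)=\int e^{-\lambda y}d\nu(y)$ is therefore $1$-Lipschitz, and it differs from $\Phi(\lambda,2^\ell/k)$ by at most $1/k$. Since $V_K$ is monotone in $\lambda$ and $V_K(0,T)=\widehat\nu(0)=1$, we get $|V_K(\lambda,T)-\widehat\nu(\lambda)|\le3/k\le\ve$ throughout $[0,k]$.

Finally, $\widehat\nu(\lambda)\ge e^{-\lambda}$ by Jensen's inequality, while $e^{-\lambda}<\ve$ for $\lambda>1/\ve$. This gives the last assertion of (ii). \qed

\subsection{Completion of the proofs of Theorems \ref{thm:main} and \ref{thm:PC}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\ve<1$. Apply Theorem \ref{thm:void} with $\ve'=(e^{-\ve}-1+\ve)/2$, which lies in $(0,\ve/2)$. For each large integer $T$, the fields satisfying
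\[
V_K(cR,T)>0\qquad\text{and}\qquad V_K(\ve,T)\ge e^{-\ve}-\ve'=1-\ve+\ve'
\]
form a set of probability at least $1-\ve$. There are only finitely many intermediate fields, so the same set occurs for infinitely many $T$. Let $K$ belong to it. The first inequality gives $\lambda_K\ge cR$. The second, with \eqref{eq:VP}, gives
\[
\ve\,\cP_K(\ve,T)\le1-V_K(\ve,T)+o(1)\le\ve-\ve'+o(1).
\]
Thus $\cP_K(\ve,T)<1$ for arbitrarily large $T$, and $\mu_K\le\ve$.

For the last statement, let $F$ be the given quadratic field. Let $E$ be its compositum with $R$ cyclic sextic fields whose conductors are distinct primes unramified in $F$. Then $E/\bQ$ is abelian, $\Gal(E/F)\cong(\bZ/6\bZ)^R$, and $n_K\le2\cdot6^R$. Take $\ve=1/2$, and note that $n_K\to\infty$ in probability as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PC}]
Let $\eta>0$ be small in terms of $\ve$, and let $K$ and $\nu$ be as in Theorem \ref{thm:void}(ii) with $\eta^3$ in place of $\ve$. For integers $M\ge0$ we have $\one_{M=0}\le1-M+M(M-1)/2$. Since $\bE_tM_K(t,\eta)=\eta+o(1)$, the hypothesis \eqref{eq:PC} gives, for large $T$,
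\[
\widehat\nu(\eta)\le V_K(\eta,T)+\eta^3\le1-\eta+\eta^2/2+2\eta^3.
\]
Let $\bar y\le1$ be the mean of $\nu$, and put $g(y)=\eta^{-2}(e^{-\eta y}-1+\eta y)\ge0$. The last inequality reads
\[
\int g\,d\nu+\frac{1-\bar y}{\eta}\le\frac12+2\eta.
\]
In particular $1-\bar y\ll\eta$. We have $g(1)=1/2+O(\eta)$, $0\le g'(1)\le1$ and $g''(y)=e^{-\eta y}$. Therefore
\[
\int\min\big(1,(y-1)^2\big)\,d\nu(y)\ll\int\big(g(y)-g(1)-g'(1)(y-1)\big)\,d\nu(y)\ll\eta.
\]
As $|e^{-\lambda y}-e^{-\lambda}|\ll\min(1,|y-1|)$ uniformly in $\lambda\ge0$, it follows that
\[
V_K(\lambda,T)=e^{-\lambda}+O(\eta^{1/2})
\]
for $\lambda\le\eta^{-3}$, and then for all $\lambda\ge0$ by monotonicity. The function $\cP_K(\lambda,T)$ is nonincreasing and at most $1$. Differencing \eqref{eq:VP} with step $\eta^{1/4}$, we obtain $\cP_K(\lambda,T)=e^{-\lambda}+O(\eta^{1/4})$, as required.
\end{proof}

\begin{rem}
The proof applies to arbitrary sequences of equal density indexed by $\Gamma$, and three examples show its limits at that level of generality.

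First, two different primes are needed. Attach to $u\in\bF_2^R$ the sequence $\bZ+\sum_ju_j2^{-j}$, where $u_j\in\{0,1\}$. For each $e$, more than a quarter of the subspaces of dimension $e$ project bijectively onto the first $e$ coordinates. For such a subspace, the union of the sequences has one point in each dyadic interval of length $2^{-e}$, so all its normalized gaps are less than $2$. Theorem \ref{thm:main} for multiquadratic fields would thus require more information about the zeros.

Second, the same construction with binary and ternary digits defeats any one prescribed group of exponent $6$. So the method has to allow some exceptional Galois groups.

Third, attach to each $x\in(\bZ/6\bZ)^R$ an independent random translate of $\bZ$. The largest normalized gap for a typical subgroup $X$ is then $O(\log|X|)$. So the order of magnitude $R$ in Theorem \ref{thm:main} cannot be improved by counting zeros alone.
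\end{rem}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

\subsection{Lemmas}

A \emph{row} of a set $B\subset\Gamma$ consists of its points $(u,v)$ with a given $u$, and a \emph{column} consists of its points with a given $v$. The additive energy $\cE(B)$ is the number of solutions of $x_1+x_2=x_3+x_4$ in $B$.

We quote two results on finite nonempty subsets of an abelian group (see \cite[Sections 2.5 and 6.5]{TV}). The Balog--Szemer\'edi--Gowers theorem states that if $\cE(B)\ge|B|^3/D$ with $D\ge1$, then there is a subset $B'\subset B$ with $|B'|\gg D^{-C_0}|B|$ and $|B'-B'|\ll D^{C_0}|B'|$, where $C_0\ge1$ is absolute. The Pl\"unnecke--Ruzsa inequality implies that if $|B'-B'|\le D'|B'|$, then $|B'+B'+B'-B'-B'|\le D'^5|B'|$.

\begin{lem}\label{lem:energy}
There is an absolute constant $0<\kappa\le1$ with the following property. If the rows of $B\subset\Gamma$ have at most $r_1$ points and its columns have at most $r_2$ points, then
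\[
\cE(B)\ll(r_1r_2)^\kappa|B|^{3-\kappa}.
\]
\end{lem}

\begin{proof}
We may assume that $B$ is nonempty. Write $\cE(B)=|B|^3/D$ and take $B'$ as above. If $x=(u,v)$ and $x'=(u',v')$, then $3x-2x'=(u,v')$. Hence $B'+B'+B'-B'-B'$ contains the product of the two projections of $B'$, and so
\[
\frac{|B'|}{r_1}\cdot\frac{|B'|}{r_2}\ll D^{5C_0}|B'|.
\]
This gives $|B|\ll D^{6C_0}r_1r_2$, and the lemma follows with $\kappa=1/(6C_0)$.
\end{proof}

In the next two lemmas $a$ and $b$ are fixed. Let $\Gamma^*$ be the set of $(u,v)$ with $u\ne0$ and $v\ne0$. If the first coordinates of some points of $\Gamma$ have rank $k_2$ and the second coordinates have rank $k_3$, then
\begin{equation}\label{eq:rank}
\bP_\phi(\text{all the points lie in }Y)=P^{-k_2}Q^{-k_3}.
\end{equation}
A \emph{circuit} is a symmetric set which is not independent, but all of whose proper symmetric subsets are independent.

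\begin{lem}\label{lem:circuit}
Let $B\subset C\subset\Gamma^*$ be symmetric sets with $|C|\le mPQ$. Suppose that the rows of $B$ have at most $\eta Q$ points and its columns have at most $\eta P$ points, where $0<\eta\le2$. Then
\[
\bP_\phi\big(Y\cap C\text{ contains a circuit which meets }B\big)\ll\eta^{\kappa/2}me^m.
\]
\end{lem}

\begin{proof}
We bound the expected number of such circuits. Represent the pairs of a circuit by $x_j=(u_j,v_j)$, $0\le j\le k$, with $x_0\in B$. Here $k\ge1$, because $C\subset\Gamma^*$. By minimality, a nontrivial linear relation among the $u_j$, or among the $v_j$, involves every index. So if the $u_j$ are dependent, then they have rank $k$ and sum to zero. If the $v_j$ are dependent, then they have rank $k$, and we may choose the signs of the $x_j$ so that they sum to zero. This choice does not affect the $u_j$. Permuting $x_1,\dots,x_k$ shows that each circuit gives at least $k!$ ordered tuples of this kind.

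Suppose that only the $u_j$ are dependent. Then $x_1,\dots,x_k$ determine the row of $x_0$, so there are at most $|C|^k\eta Q$ tuples. By \eqref{eq:rank}, each lies in $Y$ with probability $P^{-k}Q^{-k-1}$. These circuits contribute at most $\eta m^k/k!$. The same bound holds, using columns, when only the $v_j$ are dependent.

In the remaining case $x_0+\dots+x_k=0$, and $k\ge2$ since the pairs are distinct. Let $r(y)$ be the number of representations $y=x_0+x_1$ with $x_0\in B$ and $x_1\in C$. By the Cauchy--Schwarz inequality,
\[
\sum_yr(y)^2\le\cE(B)^{1/2}\cE(C)^{1/2}\le\cE(B)^{1/2}|C|^{3/2}.
\]
Fix $x_3,\dots,x_k$ and apply the Cauchy--Schwarz inequality to the sum over $x_2$. With Lemma \ref{lem:energy}, this shows that the number of tuples is at most
\[
|C|^{k-2}\,|C|^{1/2}\Big(\sum_yr(y)^2\Big)^{1/2}\le|C|^{k-3/4}\cE(B)^{1/4}\ll\eta^{\kappa/2}m^{k-\kappa/4}(PQ)^k.
\]
Each lies in $Y$ with probability $(PQ)^{-k}$. In total, the expected number of circuits is
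\[
\ll\eta\sum_{k\ge1}\frac{m^k}{k!}+\eta^{\kappa/2}\sum_{k\ge2}\frac{m^{k-\kappa/4}}{k!}\ll\eta^{\kappa/2}me^m.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:moment}
Let $C\subset\Gamma^*$ be symmetric, and let $k(C)$ be the number of pairs in $Y\cap C$. Then
\[
\bE_\phi\big[4^{k(C)}\one_{Y\cap C\text{ \rm is independent}}\big]\le\exp\Big(\frac{3|C|}{PQ}\Big).
\]
\end{lem}

\begin{proof}
When $Y\cap C$ is independent, $4^{k(C)}$ is the sum of $3^j$ over its independent subsets, where $j$ is the number of pairs in the subset. The set $C$ has at most $|C|^j/j!$ independent subsets with $j$ pairs. By \eqref{eq:rank}, each lies in $Y$ with probability $(PQ)^{-j}$.
\end{proof}

\subsection{Rows and columns of critical size}

Take $T$ so large that \eqref{eq:count} gives $\bP_t(x\in Z(t,H))\le3H$ for all $x$, $a$ and $b$. Let
\[
A=Z(t,H)\cap\Gamma^*.
\]
This set depends on $a$ and $b$ only through $H$, and it does not depend on $\phi$. By \eqref{eq:H},
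\begin{equation}\label{eq:EA}
\bE_t|A|\le3H|\Gamma|\le6\delta^3R\,PQ.
\end{equation}
For $x\in A$, let $\row(x)$ and $\col(x)$ be the sizes of the row and the column of $A$ through $x$, and put
\[
\alpha(x)=\log_2\frac{Q}{\row(x)},\qquad\beta(x)=\log_2\frac{P}{\col(x)}.
\]
Both are unchanged by $x\mapsto-x$. Lemma \ref{lem:circuit} deals with short rows and columns, while very long ones are too few to meet $Y$. The difficulty lies with the points where $\alpha$ or $\beta$ is near zero. We call the triple $(a,b,t)$ \emph{regular} if, for every integer $d\ge1$,
\begin{equation}\label{eq:regular}
\#\{x\in A:|\alpha(x)|\le d\text{ or }|\beta(x)|\le d\}\le\delta d\,PQ.
\end{equation}
The next lemma is where we use the average over Galois groups. There are two parameters $a,b$, but only one scale $H$.

\begin{lem}\label{lem:regular}
The probability that $(a,b,t)$ is not regular is $O(\delta^2)$.
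\end{lem}

\begin{proof}
Fix $t$ and a value of $H$. This fixes $A$. By \eqref{eq:H}, the choices of $(a,b)$ which give this value of $H$ satisfy $U<PQ\le2U$, where $U=H|\Gamma|/(2\delta^3R)$. Two such choices must differ in both $a$ and $b$. So their values of $\log_2Q$ are at least $1$ apart, as are their values of $\log_2P$.

If \eqref{eq:regular} fails, then for some $d\ge1$ there are more than $\delta dU/2$ points $x\in A$ with
\[
\log_2\row(x)\in[\log_2Q-d,\ \log_2Q+d],
\]
or else the same holds with $\col(x)$ and $P$. Select one such interval for each $(a,b)$ of the first kind. By the Vitali covering lemma there is a disjoint subfamily, with radii $d_1,d_2,\dots$, whose threefold enlargements cover all the centres. Disjointness gives $\sum_j\delta d_jU/2\le|A|$, and the $j$th enlargement contains at most $7d_j$ centres. Hence there are at most $14|A|/(\delta U)$ choices of the first kind. The same bound holds for the second kind.

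Since $\bE_t|A|\le3H|\Gamma|=6\delta^3RU$, the mean number of irregular choices of $(a,b)$ with the given $H$ is $O(\delta^2R)$. There are $O(R_2+R_3)$ values of $H$, and $(R_2+1)(R_3+1)$ choices of $(a,b)$ in all. As $R_2,R_3\ge R$, the lemma follows.
\end{proof}

We call $(a,b,t)$ \emph{good} if it is regular and
\begin{equation}\label{eq:good}
R_2-a\ge\delta R,\qquad R_3-b\ge\delta R,\qquad|A|\le\delta^2R\,PQ.
\end{equation}
By Lemma \ref{lem:regular}, \eqref{eq:EA} and Markov's inequality, this happens with probability $1-O(\delta)$.

\subsection{One interval}

Call $x\in A$ \emph{light} if $\alpha(x)>0$ and $\beta(x)>0$. The \emph{depth} of a light point is the positive integer $\lceil\min(\alpha(x),\beta(x))\rceil$. Let $B_d$ be the set of light points of depth $d$, and let $C_d=B_1\cup\dots\cup B_d$. These sets are symmetric. The rows of $B_d$ have at most $2^{1-d}Q$ points, and its columns have at most $2^{1-d}P$ points. For a regular triple we also have $|C_d|\le\delta d\,PQ$.

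Define $\cG(t)$ to be the event that $(a,b,t)$ is good, that $S(t)$ consists of light points of $A$, and that $S(t)$ is independent. Assuming the first condition, there are three ways in which it can fail.

First, $S(t)$ may contain a point outside $\Gamma^*$. Let $a$ and $b$ satisfy the first two inequalities of \eqref{eq:good}. Since $n=2^{R_2-a}3^{R_3-b}$, the mean number of such points, over $t$ and $\phi$, is at most
\[
3H\big(1+2^{R_2-a}+3^{R_3-b}\big)\ll R\,2^{-\delta R}\le\delta,
\]
provided that $R$ is large in terms of $\delta$.

Second, $Y$ may contain a point of $A$ which is not light. Fix a good triple. A row of $A$ on which $-d<\alpha\le1-d$ has at least $2^{d-1}Q$ points. By \eqref{eq:regular}, there are at most $\delta d\,2^{1-d}P$ such rows. A row can meet $Y$ only if $\phi(u,0)=0$, which has probability $1/P$ because $u\ne0$. So $Y$ contains a point with $\alpha\le0$ with probability at most
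\[
\sum_{d\ge1}\delta d\,2^{1-d}=4\delta.
\]
The same argument, with columns, applies to the points with $\beta\le0$.

Third, the light points in $Y$ may contain a circuit. If $d$ is the greatest depth of its points, then the circuit lies in $C_d$ and meets $B_d$. By Lemma \ref{lem:circuit}, this has probability
\[
\ll\sum_{d\ge1}\delta d\,e^{\delta d}\,2^{-\kappa d/2}\ll\delta
\]
when $\delta$ is small in terms of $\kappa$. This proves \eqref{eq:key1}.

\subsection{Two intervals}

Fix $a,b,t,t'$ such that $(a,b,t)$ and $(a,b,t')$ are good, and write $A'$, $B_d'$, $C_d'$ for the sets attached to $t'$. Let $\cC_d$ be the event that $Y\cap(C_d\cup C_d')$ contains a circuit which meets $B_d\cup B_d'$. Lemma \ref{lem:circuit}, with $m=2\delta d$ and $\eta=2^{2-d}$, gives
\begin{equation}\label{eq:Cd}
\bP_\phi(\cC_d)\ll\delta d\,e^{2\delta d}\,2^{-\kappa d/2}.
\end{equation}
On $\cG(t)\cap\cG(t')$ we have $S(t)=Y\cap A$ and $S(t')=Y\cap A'$. We claim that on this event
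\begin{equation}\label{eq:Delta}
2^{\Delta(t,t')}-1\le2^{k(A')}\one_{Y\cap A\cap A'\ne\emptyset}+\sum_{d\ge1}2^{k(C_d')}\one_{\cC_d}.
\end{equation}
This is clear if $\Delta(t,t')=0$. It is also clear if $S(t)$ meets $S(t')$, since we may delete the whole of $S(t')$.

In the remaining case the two sets are disjoint, so each point of their union has a well-defined depth, and the union contains a circuit. Let $d$ be the greatest depth of a point lying in any such circuit. Then $\cC_d$ holds. Since $S(t)$ is independent, every circuit in the union contains a point of $S(t')$, and this point lies in $C_d'$. Deleting $Y\cap C_d'$ from $S(t')$ therefore destroys all the circuits. Thus $\Delta(t,t')\le k(C_d')$, which proves \eqref{eq:Delta}.

We now average over $\phi$. On $\cG(t')$, the sets $Y\cap A'$ and $Y\cap C_d'$ are independent. By the Cauchy--Schwarz inequality, Lemma \ref{lem:moment} and \eqref{eq:Cd}, the sum over $d$ in \eqref{eq:Delta} contributes
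\[
\ll\sum_{d\ge1}e^{3\delta d/2}\big(\delta d\,e^{2\delta d}\,2^{-\kappa d/2}\big)^{1/2}\ll\delta^{1/2}
\]
to \eqref{eq:key2}, again provided that $\delta$ is small in terms of $\kappa$.

In the same way, using \eqref{eq:good}, the first term of \eqref{eq:Delta} contributes at most
\[
e^{3\delta^2R/2}\Big(\frac{|A\cap A'|}{PQ}\Big)^{1/2}.
\]
Since $t$ and $t'$ are independent, \eqref{eq:H} and \eqref{eq:good} give
\[
\bE_{t,t'}\frac{|A\cap A'|}{PQ}\le9H^2n\le\frac{36R^2}{n}\le36R^2\,6^{-\delta R}.
\]
After averaging over $t$ and $t'$, this contribution is therefore at most $6R\,e^{3\delta^2R/2}\,6^{-\delta R/2}$. That is less than $\delta^{1/2}$ when $\delta\le1/2$ and $R$ is large in terms of $\delta$. This proves \eqref{eq:key2} and completes the proof of Proposition \ref{prop:key}. \qed

\end{document}
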